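\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\nz}[1]{\|#1\|_{\cZ}}
\renewcommand{\hat}[1]{\widehat{#1}}

\title{Accuracy of Semidefinite Non-Gaussian Component Analysis\\
by an Averaging Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diederichs, Juditsky, Nemirovski and Spokoiny estimate the non-Gaussian
subspace of a distribution by solving a semidefinite relaxation of a minmax
problem and keeping the principal eigenvectors of the solution. We give a short,
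self-contained proof of their accuracy theorem. It treats the relaxed solution
as an average of nested projectors and uses the fact that ranks are integers.
The resulting bound for the projector is stronger than the original one.
\par
The same argument applies when the dimension of the subspace is unknown.
\\[2ex]
\noindent{\em Mathematical Subject Classification:} 62H25, 62G05, 90C22
\end{abstract}

\section{Introduction}

Inference in high dimension is usually feasible only if the informative part of
the data has few degrees of freedom. In {\em Non-Gaussian Component Analysis}
(NGCA) this part is described by an $m$-dimensional subspace $\cI$ of $\R^d$,
and the rest is Gaussian noise. The object to be estimated is the orthogonal
projector $\Pi^*$ onto $\cI$.

The model was introduced in \cite{BKSS}, where $\cI$ is recovered by principal
component analysis of vectors lying close to it. The sparse method of
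\cite{DJSS} produces such vectors by convex programming. In \cite{DJNS},
Diederichs, Juditsky, Nemirovski and Spokoiny estimate $\Pi^*$ directly by a
semidefinite program. Their relaxation of the set of projectors and their
identifiability condition have predecessors in the work \cite{DJS} on
multi-index regression.

The main result of \cite{DJNS} is its Theorem 1, and the only proof of it known
to us is the original one. That proof imports an inequality from \cite{BKSS}
and analyzes a saddle point of the program. It then passes from the relaxed
solution $\hat P$ to a projector by bounding the $(m+1)$-st eigenvalue of
$\hat P$ in two ways, one of which uses Ky Fan's maximum principle.

Here we write $\hat P$ as the mean of a random projector. The relaxed loss is
then the mean of the losses of true projectors, so one of them has at most this
loss. If the loss is below $1$, that projector must have rank $m$, and it is the
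estimator itself. In general it is a controlled number of eigenvectors away from
the estimator. The statistical part reduces to the triangle inequality for one
seminorm. No minimax theorem or variational principle for eigenvalues is
needed, and no outside result is invoked.

Section~\ref{sec:model} describes the model. Section~\ref{sec:sdp} states the
theorems and says which ingredients come from earlier work. All proofs are in
the appendix.

\section{Non-Gaussian Component Analysis}\label{sec:model}

\subsection{The model}

We use the setting of \cite{DJNS}. The data are $N$ independent copies of a
random vector $X\in\R^d$ with $\E X=0$ and density
\begin{equation}\label{eq:model}
p(x)=\phi_{x_0,\Sigma}(x)\,q(Tx).
\end{equation}
Here $\phi_{x_0,\Sigma}$ is the normal density with mean $x_0$ and covariance
$\Sigma\succ0$, the function $q$ is positive and bounded, and
$T\in\R^{m\times d}$ has rank $m\ge1$. The {\em target space} $\cI$ is the range
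of $T^T$. We write $|\cdot|_1$ and $|\cdot|_2$ for the $\ell_1$- and
$\ell_2$-norms of vectors, $\|\cdot\|_F$ for the Frobenius norm, and
$A\preceq B$ when $B-A$ is positive semidefinite.

\subsection{Test functions and the target space}

Let $h_1,\dots,h_L$ be bounded, continuously differentiable functions for which
the expectations
\[
\eta_\ell=\E[\nabla h_\ell(X)],\qquad \gamma_\ell=\E[Xh_\ell(X)]
\]
exist. Put $U=[\eta_1,\dots,\eta_L]$ and $G=[\gamma_1,\dots,\gamma_L]$. The
model enters the analysis only through the identity
\begin{equation}\label{eq:stein}
(I-\Pi^*)U=(I-\Pi^*)\Sigma^{-1}G.
\end{equation}
This form of Stein's lemma \cite{Stein} goes back to \cite{BKSS}; we prove it in
the appendix. It shows that $Uc\in\cI$ for every $c$ in
\[
\cC=\{c\in\R^L:\ |c|_1\le1,\ Gc=0\}.
\]
The statistician has estimates $\hat U=[\hat\eta_1,\dots,\hat\eta_L]$ and
$\hat G=[\hat\gamma_1,\dots,\hat\gamma_L]$, for instance sample means. As in
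\cite{DJNS}, the numbers $\delta_N$ and $\nu_N$ are such that, with probability
at least $1-\varepsilon$,
\begin{equation}\label{eq:event}
|\hat\eta_\ell-\eta_\ell|_2\le\delta_N,\qquad
|\hat\gamma_\ell-\gamma_\ell|_2\le\nu_N,\qquad \ell=1,\dots,L.
\end{equation}

\section{Recovery by Semidefinite Programming}\label{sec:sdp}

\subsection{The relaxed problem and its accuracy}

One looks for a projector $P$ that makes $|(I-P)\hat Uc|_2$ small whenever
$|c|_1\le1$ and $|\hat Gc|_2\le\varrho$. Replacing $cc^T$ by a matrix from
\[
\cZ=\Big\{Z\in\R^{L\times L}:\ Z\succeq0,\ \sum_{i,j}|Z_{ij}|\le1,\
\tr[\hat GZ\hat G^T]\le\varrho^2\Big\}
\]
and dropping the rank constraint on $P$ gives the program of \cite{DJNS}:
\begin{equation}\label{eq:sdp}
\min_{0\preceq P\preceq I,\ \tr P=m}\ \ \max_{Z\in\cZ}\
\tr\big[\hat U^T(I-P)\hat UZ\big].
\end{equation}
To recover all of $\cI$, the vectors $Uc$, $c\in\cC$, have to span it. This is
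quantified as follows.

\begin{assumption}\label{ass}
For some $c_1,\dots,c_{\bar m}\in\cC$ and $\mu^1,\dots,\mu^{\bar m}\ge0$ with
sum $\mu^*$,
\[
\Pi^*\preceq\sum_{k=1}^{\bar m}\mu^k\,(Uc_k)(Uc_k)^T .
\]
\end{assumption}

\begin{theorem}\label{thm:1}
Let $\varrho\ge\nu_N$ and
$\Delta=(\varrho+\nu_N)\lambda_{\min}^{-1}(\Sigma)+2\delta_N$. Let $\hat P$ be a
minimizer in \eqref{eq:sdp}, and let $\hat\Pi$ project onto the span of $m$
principal eigenvectors of $\hat P$, with ties broken arbitrarily. On the event
\eqref{eq:event}, hence with probability at least $1-\varepsilon$:
\begin{itemize}
\item[(i)] $|(I-\hat\Pi)Uc|_2\le\sqrt{m+1}\,\Delta$ for all $c\in\cC$;
\item[(ii)] under Assumption~\ref{ass}, $\tr[(I-\hat P)\Pi^*]\le\mu^*\Delta^2$
and
\begin{equation}\label{eq:main}
\|\hat\Pi-\Pi^*\|_F^2\le2\mu^*\Delta^2+\lfloor2\mu^*\Delta^2\rfloor .
\end{equation}
\end{itemize}
\end{theorem}

Theorem 1 of \cite{DJNS} is the same statement with the right-hand side of
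\eqref{eq:main} replaced by
\[
2\mu^*\Delta^2\,\tau,\qquad \tau=\min\{m+1,\ (1-\mu^*\Delta^2)^{-1}\},
\]
where the second entry has to be omitted if $\mu^*\Delta^2\ge1$. It follows from
\eqref{eq:main}: if $\mu^*\Delta^2<1/2$, the integer part vanishes and
$\tau\ge1$; otherwise $\tau\ge2$. In fact \eqref{eq:main} shows that $\tau$ can
be replaced by $1$ in the first case and by $2$ in the second.

The proof consists of two lemmas. Lemma~\ref{lem:stat} gives the estimates of
Lemmas 1 and 2 of \cite{DJNS}. The comparison with $\Pi^*$ and the bound
\eqref{eq:col} are ideas of that paper, and our seminorm serves to remove the
saddle point. Lemma~\ref{lem:round} is the averaging argument. Averaging over
nested level sets is a standard rounding device, and it is applied to spectral
projectors in \cite{Ding}, for a different problem. In the notation of
Lemma~\ref{lem:round}, the bound $4a$ for $\tr P=m$ is already in
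\cite[Lemma 3.3]{RY}. We have not seen the bound $2a+\lfloor2a\rfloor$, or its
proof from the integrality of the rank, elsewhere.

\subsection{Unknown dimension}

When $m$ is not given, \cite{DJNS} chooses a tolerance $\rho$ and solves
\begin{equation}\label{eq:sdp2}
\min\Big\{\tr P:\ 0\preceq P\preceq I,\ \
\max_{Z\in\cZ}\tr\big[\hat U^T(I-P)\hat UZ\big]\le\rho^2\Big\}.
\end{equation}

\begin{theorem}\label{thm:2}
Let $\varrho\ge\nu_N$ and
$\rho\ge(\varrho+\nu_N)\lambda_{\min}^{-1}(\Sigma)+\delta_N$. Let $\hat P$ solve
\eqref{eq:sdp2}, and let $\hat\Pi$ project onto the span of
$\hat m=\lceil\tr\hat P\rceil$ principal eigenvectors of $\hat P$. On the event
\eqref{eq:event} we have $\hat m\le m$, and statements (i) and (ii) of
Theorem~\ref{thm:1} hold with $\Delta=\rho+\delta_N$.
\end{theorem}

This contains Theorem 2 of \cite{DJNS}, which has $\rho+2\delta_N$ in (i) and
the factor $\tau$ in (ii).

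\section{Conclusions}

The guarantees of \cite{DJNS} follow from one integration by parts, the triangle
inequality and an average over nested projectors. The average also shows that
passing from $\hat P$ to $\hat\Pi$ costs nothing in the Frobenius bound once
$\mu^*\Delta^2<1/2$. This last step does not involve the model, so it applies to
any estimator obtained from the same relaxation of the set of projectors.

\appendix
\section{Appendix}

We first verify \eqref{eq:stein}. Let $v\perp\cI$, so that $Tv=0$. On a line
parallel to $v$ the factor $q(Tx)$ in \eqref{eq:model} is constant, and
$\partial_vp(x)=-v^T\Sigma^{-1}(x-x_0)\,p(x)$. Let $h$ be one of the $h_\ell$ or
the constant $1$. Integration by parts along these lines leaves no boundary
terms, since $h$ is bounded, and Fubini's theorem gives
\[
v^T\,\E[\nabla h(X)]=v^T\Sigma^{-1}\,\E[(X-x_0)h(X)].
\]
For $h=1$ this says $v^T\Sigma^{-1}x_0=0$, because $\E X=0$. For $h=h_\ell$ it
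then says $v^T\eta_\ell=v^T\Sigma^{-1}\gamma_\ell$, which is \eqref{eq:stein}.

From now on \eqref{eq:event} holds and $\varrho\ge\nu_N$. On matrices
$A=[a_1,\dots,a_L]\in\R^{d\times L}$ define the seminorm
\[
\nz{A}=\max_{Z\in\cZ}\|AZ^{1/2}\|_F .
\]
Multiplying $A$ on the left by $B$ increases it by a factor of at most the
operator norm of $B$. Also,
\begin{equation}\label{eq:col}
\nz{A}^2=\max_{Z\in\cZ}\sum_{i,j}Z_{ij}\,a_i^Ta_j\le\max_i|a_i|_2^2 .
\end{equation}
The inner maximum in \eqref{eq:sdp} and \eqref{eq:sdp2} equals $J(P)^2$, where
$J(P)=\nz{(I-P)^{1/2}\hat U}$.

\subsection{Proof of Theorem \ref{thm:1}}

\begin{lemma}\label{lem:stat}
For all $0\preceq P\preceq I$ and $c\in\cC$,
\[
|(I-P)^{1/2}Uc|_2\le J(P)+\delta_N,\qquad
J(\Pi^*)\le(\varrho+\nu_N)\lambda_{\min}^{-1}(\Sigma)+\delta_N .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:event} and \eqref{eq:col}, $\nz{\hat U-U}\le\delta_N$ and
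$\nz{G}\le\nz{\hat G}+\nu_N\le\varrho+\nu_N$. If $c\in\cC$, then
$|\hat Gc|_2=|(\hat G-G)c|_2\le\nu_N\le\varrho$, so $cc^T\in\cZ$. Hence
\[
|(I-P)^{1/2}Uc|_2\le\nz{(I-P)^{1/2}U}\le J(P)+\delta_N .
\]
By \eqref{eq:stein},
\[
J(\Pi^*)\le\nz{(I-\Pi^*)U}+\delta_N=\nz{(I-\Pi^*)\Sigma^{-1}G}+\delta_N
\le(\varrho+\nu_N)\lambda_{\min}^{-1}(\Sigma)+\delta_N .\qedhere
\]
\end{proof}

The next lemma is needed with $r=m=\tr P$ for Theorem~\ref{thm:1}. Smaller
values of $r$ occur only in Theorem~\ref{thm:2}.

\begin{lemma}\label{lem:round}
Let $0\preceq P\preceq I$ have orthonormal eigenvectors
$\theta_1,\dots,\theta_d$ with eigenvalues $\lambda_1\ge\dots\ge\lambda_d$. Put
$\Pi_k=\sum_{j\le k}\theta_j\theta_j^T$ for $0\le k\le d$, and
$a=\tr[(I-P)\Pi^*]$. For any integer $r$ with $\tr P\le r\le m$,
\[
I-\Pi_r\preceq(r+1)(I-P),\qquad \|\Pi_r-\Pi^*\|_F^2\le2a+\lfloor2a\rfloor .
\]
\end{lemma}

\begin{proof}
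Let $K$ be the number of eigenvalues exceeding a uniform random point of
$[0,1]$. Then $\Prob(K\ge j)=\lambda_j$, so $\E\,\Pi_K=P$ and
$\E K=\tr P\le r$. Markov's inequality gives $\Prob(K\le r)\ge1/(r+1)$. Since
the projectors are nested,
\[
I-P=\E[I-\Pi_K]\succeq\Prob(K\le r)\,(I-\Pi_r)\succeq\frac{I-\Pi_r}{r+1}.
\]

Now let $D_k=\|\Pi_k-\Pi^*\|_F^2=k+m-2\tr[\Pi_k\Pi^*]$. This sequence runs from
$D_0=m$ to $D_d=d-m$ in steps $1-2|\Pi^*\theta_k|_2^2\in[-1,1]$. Comparing with
the two endpoints, we get $D_k\ge|k-m|$. Its mean is
\[
\E D_K=\tr P+m-2\tr[P\Pi^*]\le2a-(m-r),
\]
so $D_k\le2a-(m-r)$ for some $k$. For this $k$ the integer $|k-m|$ is at most
$2a$, hence at most $\lfloor2a\rfloor$. Moving from $k$ to $r$ gives
\[
D_r\le D_k+|k-m|+(m-r)\le2a+\lfloor2a\rfloor .\qedhere
\]
\end{proof}

To prove the theorem, note that $\Pi^*$ is feasible in \eqref{eq:sdp}, so
$J(\hat P)\le J(\Pi^*)$. By Lemma~\ref{lem:stat},
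\begin{equation}\label{eq:key}
(Uc)^T(I-\hat P)(Uc)\le\Delta^2\qquad\text{for all }c\in\cC .
\end{equation}
The first inequality of Lemma~\ref{lem:round}, with $P=\hat P$ and $r=m$, turns
this into (i). Under Assumption~\ref{ass}, since $I-\hat P\succeq0$,
\[
a=\tr[(I-\hat P)\Pi^*]\le\sum_k\mu^k(Uc_k)^T(I-\hat P)(Uc_k)\le\mu^*\Delta^2 .
\]
The second inequality of Lemma~\ref{lem:round} now gives \eqref{eq:main}. \qed

\subsection{Proof of Theorem \ref{thm:2}}

By Lemma~\ref{lem:stat}, $J(\Pi^*)\le\rho$. Thus $\Pi^*$ is feasible in
\eqref{eq:sdp2}, and $\tr\hat P\le\hat m\le m$. Since $J(\hat P)\le\rho$, the
same lemma gives \eqref{eq:key} with $\Delta=\rho+\delta_N$. Statements (i) and
(ii) follow from \eqref{eq:key} as above, using Lemma~\ref{lem:round} with
$r=\hat m$. \qed

\end{document}
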